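\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\def\tr{\mathrm{tr}}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\PP{\mathcal{P}}
\def\P{\mathrm{P}}
\def\Q{\mathrm{Q}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Nested separators and a short disproof of the Letac-Massam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Type I and Type II Wishart distributions of Letac and Massam extend the classical Wishart distribution to decomposable graphical models and carry several shape parameters. Letac and Massam conjectured a description of the two sets of shape parameters. Ben-David and Rajaratnam disproved both parts of the conjecture, using multi-parameter integral formulas for directed acyclic graphs. We give a short proof that needs neither directed graphs nor those formulas. If one separator of the graph is contained in another, then multiplying the hyper Wishart or G-Wishart density by powers of the two corresponding minors gives a counterexample. The verification reduces to the moments of a classical Wishart determinant. The same step, repeated, gives the dimension bounds of Ben-David and Rajaratnam.
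\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian inference for a Gaussian graphical model calls for flexible priors with known normalizing constants. For a decomposable graph $\G$, two basic distributions on the parameter cones are the hyper Wishart of Dawid and Lauritzen \cite{DL93} and the G-Wishart of Roverato \cite{R00}. Each has a single shape parameter. Letac and Massam (LM) \cite{LM07} embedded them in two multi-parameter families, the Type I and Type II Wisharts, whose sets of shape parameters are denoted by $\A$ and $\B$. To each perfect order $\PP$ of the $r$ cliques they attached explicit subsets $A_\PP\subseteq\A$ and $B_\PP\subseteq\B$ of dimension $r+1$. They conjectured that these subsets exhaust $\A$ and $\B$ whenever $\G$ is non-homogeneous, and proved this for the path on four vertices. For the Type I problem on longer paths see \cite{GIM17,GIMO17}.

Ben-David and Rajaratnam \cite{BR14} showed that both parts of the conjecture are false. They orient $\G$ as a suitable directed acyclic graph (DAG) $\D$ and rewrite the densities in terms of $\D$. They then apply the normalizing constant of the DAG Wishart \cite{BLMR} for Type II, and that of the generalized Riesz distribution of Andersson and Klein \cite{AK10} for Type I. This shows that the defining integrals converge on sets of dimension at least $r+r_\D$, where $r_\D$ counts the separators that are ancestral in $\D$. The required dependence on the scale parameter is then checked for particular graphs. On a graph with six vertices they obtain dimension at least $6$ in place of $5$, and on a graph with eight vertices at least $8$ in place of $6$.

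The purpose of this paper is to reach these conclusions from the one-parameter distributions alone. Let $T\subsetneq S$ be separators and let $\Sigma$ be hyper Wishart with scale $U$. The block $\Sigma_S$ is a classical Wishart matrix, and since the two minors are nested,
\[
\E\left[\det(\Sigma_S)\det(\Sigma_T)\right]=\text{const}\cdot\det(U_S)\det(U_T).
\]
This says that the hyper Wishart density, multiplied by $\det(\Sigma_S)\det(\Sigma_T)$, is again of Type I. The multiplication changes the exponents of two separators and of no clique, whereas the conjecture allows only one separator to change in this way. Type II is handled alike, with an inverse Wishart block.

The ingredients are classical. Moments of nested Wishart minors go back to Wilks \cite{W34}; see \cite{GOR24} for a modern proof. The Wishart and inverse Wishart laws of complete blocks are basic to \cite{DL93}, and related marginal laws appear in \cite[Section 4]{LM07}. The two graphs in our examples are those of \cite{BR14}, as is the aim of freeing the exponent of a second separator. Our contribution is to observe that a classical Wishart moment is enough to free it.

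The paper is arranged as follows. We fix notation in \S\ref{sec:pre} and state the conjecture in \S\ref{sec:LM}. In \S\ref{sec:tilt} we prove our only lemma, and in \S\ref{sec:counter} we apply it twice to disprove the conjecture. The dimension bounds, which the disproof does not use, are derived in \S\ref{sec:dim}.

\section{Preliminaries}\label{sec:pre}

The facts recalled in this section are standard; see \cite{L96} and \cite[Sections 1 and 2.1]{LM07}.

\subsection{Decomposable graphs}
Throughout, $\G$ is a non-complete decomposable graph on $V=\{1,\ldots,p\}$, assumed connected as in \cite{LM07}. Its cliques are its maximal complete sets of vertices. For an order $\PP=(C_1,\ldots,C_r)$ of the cliques put
\[
H_0=\emptyset,\qquad H_j=C_1\cup\cdots\cup C_j,\qquad S_j=C_j\cap H_{j-1}\qquad(1\le j\le r).
\]
The order is \emph{perfect} if each $S_j$ with $j\geq2$ lies in an earlier clique. In that case $S_j$ separates $C_j\setminus S_j$ from $H_{j-1}\setminus S_j$, and the nonempty complete sets $S_2,\ldots,S_r$ are the \emph{separators} of $\G$. The separators $S$ and their multiplicities $\nu(S)$ in this list are the same for all perfect orders. The graph is \emph{homogeneous} if it has no induced path on four vertices.

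\subsection{The cones $\P_\G$ and $\Q_\G$}
The cone $\P_\G$ consists of the positive definite matrices $\Omega$ with $\Omega_{uv}=0$ whenever $u\neq v$ are not adjacent. The cone $\Q_\G$ consists of the incomplete symmetric matrices, specified on the diagonal and on the edges, whose clique blocks are positive definite. Each element of $\Q_\G$ has a unique completion $\Sigma$ with $\Sigma^{-1}\in\P_\G$. We identify it with this completion and always write $\Omega=\Sigma^{-1}$. Lebesgue measure in the diagonal and edge entries is denoted by $d\Sigma$ or $d\Omega$.

For $K\subseteq V$ let $\Sigma_K$ be the corresponding principal block and let $K^c=V\setminus K$. An empty block has determinant $1$. Block inversion gives
\begin{equation}\label{eq:schur}
(\Sigma_K)^{-1}=\Omega_K-\Omega_{K,K^c}(\Omega_{K^c})^{-1}\Omega_{K^c,K},
\qquad
\det(\Sigma_K)=\frac{\det(\Omega_{K^c})}{\det(\Omega)}.
\end{equation}
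For $\Sigma\in\Q_\G$ the law $\mathcal N_p(0,\Sigma)$ is Markov over $\G$. So, for a perfect order and $S_j\subseteq K\subseteq C_j$, the variables in $K\setminus S_j$ have the same conditional covariance given those in $H_{j-1}$ as given those in $S_j$. Taking determinants,
\begin{equation}\label{eq:markov}
\frac{\det(\Sigma_{H_{j-1}\cup K})}{\det(\Sigma_{H_{j-1}})}=\frac{\det(\Sigma_K)}{\det(\Sigma_{S_j})}.
\end{equation}

\subsection{The classical Wishart distribution}
Let $Y$ be a positive definite $k\times k$ matrix and let $b>(k-1)/2$. The Wishart law $w_k(b,Y)$ on positive definite matrices $W$ has density proportional to $e^{-\tr(WY)}\det(W)^{b-(k+1)/2}$. For positive semidefinite $Z$ and for $b+t>(k-1)/2$,
\begin{equation}\label{eq:wishart}
\E\, e^{-\tr(WZ)}=\left(\frac{\det(Y)}{\det(Y+Z)}\right)^{b},
\qquad
\E\det(W)^t=\frac{\Gamma_k(b+t)}{\Gamma_k(b)}\det(Y)^{-t},
\end{equation}
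where $\Gamma_k$ is the multivariate gamma function. The first formula characterizes the law, by uniqueness of Laplace transforms.

\section{The Letac-Massam distributions and their shape parameters}\label{sec:LM}

\subsection{Markov ratios and the sets $\A$ and $\B$}
A shape parameter $\theta=(\alpha,\beta)$ assigns a real number $\alpha(C)$ to each clique and $\beta(S)$ to each separator. Its \emph{Markov ratio} is
\[
H_\G(\theta,\Sigma)=\frac{\prod_{j=1}^r\det(\Sigma_{C_j})^{\alpha(C_j)}}{\prod_{j=2}^r\det(\Sigma_{S_j})^{\beta(S_j)}}.
\]
If all coordinates of $\theta$ equal $a$, then $H_\G(\theta,\Sigma)=\det(\Sigma)^a$, by \eqref{eq:markov} with $K=C_j$. Let $\rho$ be the parameter with coordinates $(|C|+1)/2$ and $(|S|+1)/2$, and put $\mu_\G(d\Sigma)=H_\G(-\rho,\Sigma)\,d\Sigma$.

\begin{definition}
A positive continuous function $F$ on $\Q_\G$ is \emph{admissible} for Type I, respectively for Type II, if there is a finite constant $\kappa$ such that for all $U\in\Q_\G$
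\begin{align}
\int_{\Q_\G}e^{-\tr(\Sigma U^{-1})}F(\Sigma)\,\mu_\G(d\Sigma)&=\kappa F(U),\tag{A}\label{eq:A}\\
\text{respectively}\qquad\int_{\P_\G}e^{-\tr(\Omega U)}F(\Omega^{-1})\,d\Omega&=\kappa F(U)H_\G(-\rho,U).\tag{B}\label{eq:B}
\end{align}
\end{definition}

In this terminology, the parameter sets of the Type I and Type II Wisharts are
\begin{align*}
\A&=\{\theta: H_\G(\theta,\cdot)\text{ is admissible for Type I}\},\\
\B&=\{\theta: H_\G(\theta+\rho,\cdot)\text{ is admissible for Type II}\},
\end{align*}
and the distributions themselves are the normalized integrands. Here \eqref{eq:A} combines the convergence condition (A1) and the scale condition (A2) of \cite{BR14}, and \eqref{eq:B} combines (B1) and (B2). The shift by $\rho$ absorbs the reference measure $H_\G(\rho,\Omega^{-1})\,d\Omega$ used there.

\subsection{The LM conjecture}
For a perfect order $\PP$, let $L_\PP$ be the linear space of parameters satisfying
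\begin{equation}\label{eq:L}
\sum_{j:\,S_j=S}\bigl(\alpha(C_j)-\beta(S)\bigr)=0\qquad\text{for every separator }S\neq S_2.
\end{equation}
It has dimension $r+1$, with free coordinates $\alpha$ and $\beta(S_2)$. The set $A_\PP$ of \cite[Section 3.4]{LM07} is defined by \eqref{eq:L} and some strict linear inequalities. The set $B_\PP$ is defined by other such inequalities and by \eqref{eq:L} with $\alpha(C_j)$ replaced by $\alpha(C_j)+(|C_j|-|S_j|)/2$. We shall use only that
\begin{equation}\label{eq:incl}
A_\PP\subseteq L_\PP\qquad\text{and}\qquad B_\PP+\rho\subseteq L_\PP.
\end{equation}

\medskip\noindent
\textbf{The LM Conjecture.} If $\G$ is not homogeneous, then, with unions over all perfect orders,
\[
\text{(I)}\quad\A=\bigcup_\PP A_\PP,\qquad\qquad\text{(II)}\quad\B=\bigcup_\PP B_\PP.
\]

\section{Multiplying an admissible function by a power of a minor}\label{sec:tilt}

We treat the two types together. Fix one of them, let ``admissible'' refer to that type, and set
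\[
J=\left(\tfrac{p-1}{2},\infty\right)\ \text{ for Type I},\qquad J=(-\infty,1)\ \text{ for Type II}.
\]
Our starting point is the classical one-parameter case:
\begin{equation}\label{eq:base}
\det(\Sigma)^a\text{ is admissible for every }a\in J.
\end{equation}
For Type I this is the normalization of the hyper Wishart with $2a$ degrees of freedom \cite{DL93}. For Type II it is that of the G-Wishart, with density proportional to $e^{-\tr(\Omega U)}\det(\Omega)^{(\delta-2)/2}$, where $\delta=2-2a>0$ \cite{DL93,R00}. See also \cite[Section 3.2]{LM07}.

\begin{lemma}\label{lem:tilt}
Let $K$ be a nonempty complete set. Suppose that
\[
F(\Sigma)=\prod_{K\subseteq M\subseteq V}\det(\Sigma_M)^{e_M}
\]
is admissible, and let $a=\sum_M e_M$ be its total exponent. If $a$ and $a+t$ belong to $J$, then $F(\Sigma)\det(\Sigma_K)^t$ is admissible.
\end{lemma}

\begin{proof}
For $M\supseteq K$, \eqref{eq:schur} gives $\det(\Sigma_M)/\det(\Sigma_K)=\det(\Omega_{M^c})/\det(\Omega_{K^c})$, which depends only on $\Omega_{K^c}$. Hence, for some function $g$,
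\begin{equation}\label{eq:split}
F(\Sigma)=\det(\Sigma_K)^a\,g(\Omega_{K^c}).
\end{equation}
Fix $U\in\Q_\G$, put $k=|K|$, and normalize the integrand of \eqref{eq:A} or \eqref{eq:B} to a probability law. It suffices to show that under this law
\begin{equation}\label{eq:moment}
\E\det(\Sigma_K)^t=\kappa'\det(U_K)^t,
\end{equation}
with $\kappa'$ finite and independent of $U$.

\smallskip
\emph{Type I.} Add a positive semidefinite matrix $Z$ to the $K\times K$ block of $U^{-1}$. Since $K$ is complete, the result lies in $\P_\G$; call its inverse $\widetilde U$. The $K^c\times K^c$ block of $U^{-1}$ is unchanged, and $(\widetilde U_K)^{-1}=(U_K)^{-1}+Z$ by \eqref{eq:schur}. Therefore \eqref{eq:A} and \eqref{eq:split} give
\[
\E\, e^{-\tr(\Sigma_KZ)}=\frac{F(\widetilde U)}{F(U)}=\left(\frac{\det((U_K)^{-1})}{\det((U_K)^{-1}+Z)}\right)^a.
\]
So $\Sigma_K\sim w_k(a,(U_K)^{-1})$, and \eqref{eq:moment} follows from \eqref{eq:wishart}.

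\smallskip
\emph{Type II.} Use $W=(\Sigma_K)^{-1}$ as a coordinate on $\P_\G$ in place of $\Omega_K$, keeping the other entries of $\Omega$. When those entries are fixed, this is a translation, by \eqref{eq:schur}. Since $K$ is complete, the only constraint on the Schur complement $W$ is that it be positive definite. Moreover, $\tr(\Omega U)$ equals $\tr(WU_K)$ plus a function of the other entries. By \eqref{eq:split}, the density of $W$ is therefore proportional to $e^{-\tr(WU_K)}\det(W)^{-a}$. So $W\sim w_k(\frac{k+1}{2}-a,U_K)$. As $a+t<1$, we may apply \eqref{eq:wishart} with exponent $-t$, which gives \eqref{eq:moment}.
\end{proof}

\section{Counterexamples to parts I and II of the LM conjecture}\label{sec:counter}

\begin{Theorem}\label{thm:main}
If $\G$ has two separators $T\subsetneq S$, then $\A\not\subseteq\bigcup_\PP A_\PP$ and $\B\not\subseteq\bigcup_\PP B_\PP$.
\end{Theorem}

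\begin{proof}
Take $(a,t)=(p,1)$ for Type I and $(a,t)=(0,-1)$ for Type II, so that $a$, $a+t$ and $a+2t$ lie in $J$. Start from \eqref{eq:base} and apply Lemma \ref{lem:tilt}, first with $K=S$ and then with $K=T$. This shows that
\[
\det(\Sigma)^a\det(\Sigma_S)^t\det(\Sigma_T)^t
\]
is admissible. It is the Markov ratio of the parameter $\theta$ whose coordinates all equal $a$, except for $\beta(S)=a-t/\nu(S)$ and $\beta(T)=a-t/\nu(T)$. Thus $\theta\in\A$ for Type I, and $\theta-\rho\in\B$ for Type II.

For any perfect order $\PP$, the sum in \eqref{eq:L} equals $t\neq0$ at both $S$ and $T$. At most one of them is $S_2$, so $\theta\notin L_\PP$. The theorem now follows from \eqref{eq:incl}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,v/.style={circle,draw,inner sep=1.5pt,font=\small}]
\node[v] (a5) at (0,1.2) {5}; \node[v] (a6) at (0,0) {6};
\node[v] (a3) at (-.9,.8) {3}; \node[v] (a4) at (.9,.8) {4};
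\node[v] (a1) at (1.9,.8) {1}; \node[v] (a2) at (1.9,0) {2};
\draw (a5)--(a3)--(a6)--(a5)--(a4)--(a6)--(a2) (a4)--(a1);
\node at (.5,-.6) {(a)};
\begin{scope}[xshift=4.8cm]
\node[v] (b7) at (0,1.2) {7}; \node[v] (b8) at (0,0) {8};
\node[v] (b3) at (-.9,.8) {3}; \node[v] (b4) at (.9,.8) {4};
\node[v] (b5) at (2.8,1.2) {5}; \node[v] (b6) at (2.8,0) {6};
\node[v] (b2) at (1.9,.8) {2}; \node[v] (b1) at (3.7,.8) {1};
\draw (b7)--(b3)--(b8)--(b7)--(b4)--(b8)--(b6)--(b2)--(b5)--(b6)--(b1)--(b5);
\node at (1.4,-.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The graphs of \cite[Examples 7.1 and 7.2]{BR14}.}\label{fig}
\end{figure}

\begin{Ex}\label{ex:six}
The graph in Figure \ref{fig}(a) has the perfect order $(\{3,5,6\},\{4,5,6\},\{2,6\},\{1,4\})$, with separators $\{5,6\},\{6\},\{4\}$. It is not homogeneous, because $2-6-4-1$ is an induced path. Since $\{6\}\subsetneq\{5,6\}$, Theorem \ref{thm:main} applies, and \emph{both parts of the LM conjecture are false}. Explicitly, with cliques and separators in the order just given, the points
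\[
(6,6,6,6;\,5,5,6)\in\A\qquad\text{and}\qquad\left(-2,-2,-\tfrac32,-\tfrac32;\,-\tfrac12,0,-1\right)\in\B
\]
lie outside the conjectured sets.
\end{Ex}

\begin{Ex}\label{ex:eight}
The graph in Figure \ref{fig}(b) has the perfect order
\[
(\{4,7,8\},\{3,7,8\},\{6,8\},\{2,5,6\},\{1,5,6\}),
\]
with separators $\{7,8\},\{8\},\{6\},\{5,6\}$. It contains the induced path $4-8-6-2$, and $\{8\}\subsetneq\{7,8\}$. Both parts of the conjecture therefore fail for this graph too.
\end{Ex}

\begin{Rem}
The proof uses \eqref{eq:base} only for the parameters $(p,\ldots,p)\in A_\PP$ and $-\rho\in B_\PP$. These two cases are part of what the conjecture asserts, so Lemma \ref{lem:tilt} refutes the conjecture even without \eqref{eq:base}.
\end{Rem}

\section{Lower bounds for the dimensions of $\A$ and $\B$}\label{sec:dim}

We now repeat the same step to obtain the quantitative results of \cite{BR14}. We say that a set has dimension at least $n$ if it contains a nonempty open subset of an $n$-dimensional affine space.

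\begin{Theorem}\label{thm:dim}
Let $\PP$ be a perfect order. For each $j=1,\ldots,r$ choose a chain $S_j\subsetneq\cdots\subsetneq C_j$ whose intermediate members, if any, are separators. If there are $m$ intermediate members in all, then $\A$ and $\B$ have dimension at least $r+m$.
\end{Theorem}

\begin{proof}
List the $n=r+m$ steps of the chains in order as $N_i\subsetneq K_i$, $i=1,\ldots,n$. Put $V_0=\emptyset$ and $V_i=K_1\cup\cdots\cup K_i$. If step $i$ belongs to chain $j$, then $V_{i-1}=H_{j-1}\cup N_i$ and $V_i=H_{j-1}\cup K_i$. Hence, by \eqref{eq:markov},
\[
D_i:=\frac{\det(\Sigma_{K_i})}{\det(\Sigma_{N_i})}=\frac{\det(\Sigma_{V_i})}{\det(\Sigma_{V_{i-1}})}.
\]
Fix $\lambda\in J^n$ and let $F_i=\det(\Sigma_{V_i})^{\lambda_1}\prod_{l>i}D_l^{\lambda_l}$. By \eqref{eq:base}, $F_n$ is admissible. Suppose that $F_i$ is admissible for some $i\ge2$. It is a product of powers of minors on sets containing $V_i$, with total exponent $\lambda_1$. Apply Lemma \ref{lem:tilt} with $K=K_i$ and $t=\lambda_i-\lambda_1$, and then with $K=N_i$ and $t=\lambda_1-\lambda_i$. This shows that $F_iD_i^{\lambda_i-\lambda_1}=F_{i-1}$ is admissible. By induction, so is $F_1=\prod_{i=1}^nD_i^{\lambda_i}$.

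Each $K_i$ and $N_i$ is a clique, a separator or empty, so $D_i=H_\G(\theta_i,\cdot)$ for some $\theta_i$. The $\theta_i$ are linearly independent, because for diagonal $\Sigma$ the $D_i$ are the products of the $\Sigma_{vv}$ over the disjoint nonempty sets $V_i\setminus V_{i-1}$. Thus $\{\sum_i\lambda_i\theta_i:\lambda\in J^n\}$ has dimension $n$. It lies in $\A$ for Type I and in $\B+\rho$ for Type II.
\end{proof}

\begin{Ex}
In Example \ref{ex:six}, the chain $\emptyset\subsetneq\{6\}\subsetneq\{5,6\}\subsetneq C_1$ shows that $\A$ and $\B$ have dimension at least $4+2=6$. In Example \ref{ex:eight}, the chains $\emptyset\subsetneq\{8\}\subsetneq\{7,8\}\subsetneq C_1$ and $\{6\}\subsetneq\{5,6\}\subsetneq C_4$ give dimension at least $5+3=8$. The conjectured dimensions are $5$ and $6$.
\end{Ex}

A set of vertices of a DAG is \emph{ancestral} if no edge points into it from outside. The next statement gives Propositions 5.1 and 8.1 of \cite{BR14}, with the scale conditions (A2) and (B2) included.

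\begin{corollary}
Let $\PP$ be a perfect order and let $\D$ be an acyclic orientation of $\G$ in which every $H_j$ is ancestral. If $r_\D$ separators are ancestral in $\D$, then $\A$ and $\B$ have dimension at least $r+r_\D$.
\end{corollary}

\begin{proof}
Let $T$ be an ancestral separator and $C_j$ the first clique containing it. Then $T\not\subseteq S_j$, so $T$ contains a vertex $v\notin H_{j-1}$. As $H_{j-1}$ is ancestral, every vertex of $S_j$ points to $v$, and hence $S_j\subsetneq T\subsetneq C_j$. Any two ancestral subsets $T,T'$ of $C_j$ are nested, since an edge between $T\setminus T'$ and $T'\setminus T$ could point in neither direction. So the ancestral separators form chains as in Theorem \ref{thm:dim}, with $m=r_\D$.
\end{proof}

\begin{Rem}
We have not needed the comparison with DAG Wisharts in \cite[Theorem 5.1]{BR14}, but it too can be read off from \eqref{eq:markov}. If $\theta\in B_\PP$, then $\theta+\rho\in L_\PP$, so $H_\G(\theta+\rho,\Sigma)$ is a product of powers of the minors on $S_2,H_1,\ldots,H_r$. List the vertices so that these sets are initial segments, and direct each edge toward its later end. The parents of a vertex of $C_j\setminus S_j$ are its predecessors in $C_j$. They form a complete set, so the DAG is perfect. By \eqref{eq:markov}, the minor on an initial segment is the product of the conditional variances $\Sigma_{vv|\mathrm{pa}(v)}$ of its vertices given their parents. The Type II density is thus proportional to $e^{-\tr(\Omega U)}\prod_v\Sigma_{vv|\mathrm{pa}(v)}^{\gamma_v}$ for some $\gamma$, which is the form defining a DAG Wishart.
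\end{Rem}

\section{Closing remarks}

Both parts of the LM conjecture fail on every non-homogeneous decomposable graph with two nested separators, and they fail for the same reason: a classical Wishart moment allows the exponents of those separators to move independently. The distributions obtained in this way belong to the known families of \cite{AK10,BLMR}, whose normalizing constants were not used. We have not determined $\A$ and $\B$ completely, and we make no claim about the conjecture for graphs without nested separators.

\end{document}
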